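# Relaxation to the Tsallis Distribution: an $H$-Theorem with a Sharp Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonextensive $H$-theorem fixes the sign of the entropy production, but it does not show that equilibrium is reached. We prove that it is reached for a homogeneous hard-sphere gas obeying the factorized form of the $q$-generalized molecular chaos hypothesis, for every $3/5<q<1$ and for initial states arbitrarily far from equilibrium. This range of $q$ cannot be enlarged. The relaxation is logarithmically slow. For light-tailed initial states the power-law tail is built behind a sharp front whose energy grows as $\ln t$, and the entropy deficit is asymptotic to an explicit multiple of $(\ln t)^{5/2-1/(1-q)}$.

---

The thermostatistics of Tsallis [1] rests on the deformed logarithm $\ln_q f=(f^{1-q}-1)/(1-q)$ and its inverse $e_q(x)=[1+(1-q)x]_+^{1/(1-q)}$. It assigns to a velocity distribution the entropy

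$$H_q=-k\int f^q\ln_q f\,dv. \tag{1}$$

For $q<1$, the maximizers of $H_q$ at fixed mass, momentum and energy have power-law tails.

Lima, Silva and Plastino [2] proposed a kinetic origin for these distributions. They generalized the molecular chaos hypothesis, showed that the source of $H_q$ is nonnegative for $q>0$, and concluded that solutions evolve towards the Tsallis distribution. Kaniadakis [3] and Chavanis [4] developed kinetic equations for general entropies. A relativistic version [5], an alternative $H$-theorem [6] and transport coefficients [7] followed.

These $H$-theorems give the sign of the entropy production and identify candidate equilibria. They assume that a solution exists and do not prove that it converges. An increasing entropy need not reach its maximum, and energy might be lost to infinite velocities. We know of no existence or convergence theorem for these collision terms with the entropy (1). The aim of this letter is to prove one and to find the exact law of relaxation.

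Consider a homogeneous gas of hard spheres of unit diameter, without external force. With $q^*=2-q$, the equation of Ref. [2] is

$$\partial_t f=\int\Big[F(\ln_{q^*}f'+\ln_{q^*}f_1')-F(\ln_{q^*}f+\ln_{q^*}f_1)\Big]d\mu_v . \tag{2}$$

The colliding velocities are $v,v_1$ and $v',v_1'=\frac12(v+v_1\pm|v-v_1|\sigma)$, with $\sigma$ a unit vector. The collision measure is

$$d\mu_v=\tfrac14|v-v_1|\,d\sigma\,dv_1=\frac{dv_1'\,d^2v'}{|v-v_1'|}. \tag{3}$$

In the second form, due to Carleman [8], $v'$ runs over the plane through $v$ normal to $v_1'-v$, and $v_1=v'+v_1'-v$. The measure is symmetric under $v'\leftrightarrow v_1'$.

Reference [2] takes $F=e_q$, and allows instead any positive increasing function that tends to the exponential as $q\to1$. For $q<1$ the choice $e_q$ does not give relaxation. Put

$$p=1/(1-q).$$

The second term in (2) is then $[3-f^{-1/p}-f_1^{-1/p}]_+^p$, and similarly for the first. Every distribution with $f\le(2/3)^p$ is therefore stationary, whatever its shape.

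We take $F=\exp$. The collision rate then factorizes, and (2) also belongs to the class of Refs. [3,4]. Since $\ln_{q^*}f=p(1-f^{-1/p})$, constant rescalings of $f$ and $t$ give

$$\partial_t f=Q^+(u,u)-\nu u,\qquad u=e^{-g},\qquad g=f^{-1/p}, \tag{4}$$

where

$$Q^+(h,\tilde h)=\int h(v')\tilde h(v_1')\,d\mu_v,\qquad \nu(v)=\pi\int|v-w|\,u(w)\,dw .$$

Up to a positive factor and a multiple of the mass, the entropy (1) is $S(f)=p\int f^q\,dv$.

Let $3/5<q<1$, that is, $p>5/2$. The $q$-Maxwellians are the functions

$$M=G^{-p},\qquad G=\alpha+\beta|v-\bar v|^2,\qquad \alpha,\beta>0. \tag{5}$$

Their mass is proportional to $\alpha^{3/2-p}\beta^{-3/2}$, and their thermal energy per particle to $\alpha/\beta$. Hence exactly one of them has the mass, momentum and energy of the initial state $f_0$. From now on $M$ denotes that one, and we use the frame in which $\bar v=0$. We write

$$\langle v\rangle=(1+|v|^2)^{1/2},\qquad L=\ln t,\qquad \Delta(t)=S(M)-S(f(t)).$$

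The letters $c,C$ denote positive constants that may depend on $q$ and $f_0$, but not on $t$ or $v$.

We shall prove the following. *Let $3/5<q<1$, and let $f_0$ be a measurable function of positive mass with*

$$0\le f_0\le C\langle v\rangle^{-m},\qquad 5<m\le 2p. \tag{6}$$

*(i) Equation (4) has a unique global solution that is continuous in time for the norm $\sup\langle v\rangle^m|f|$. It conserves mass, momentum and energy, and $0\le f\le C\langle v\rangle^{-m}$ for all $t$.*

*(ii) The solution converges to $M$. For $t\ge2$,*

$$c\Big(\int\langle v\rangle^2|f-M|\,dv\Big)^2\le\Delta(t)\le C\,L^{-p(1-5/m)}. \tag{7}$$

*If $m<2p$ and $f_0\ge c\langle v\rangle^{-m}$ for large $|v|$, then also $\Delta(t)\ge cL^{-p(1-5/m)}$ for large $t$.*

*(iii) If $f_0=o(|v|^{-2p})$ at infinity, as for a Maxwellian or a bounded, compactly supported state, then*

$$\lim_{t\to\infty}L^{\,p-5/2}\,\Delta(t)=\frac{4\pi}{(2p-5)\,\beta^{3/2}}. \tag{8}$$

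*Moreover, for every $\eta>0$, as $t\to\infty$,*

$$\sup_{\beta|v|^2\ge(1+\eta)L}\frac fM\to0,\qquad L^{-3/2}\int_{\beta|v|^2\le L}\Big|\frac fM-1\Big|^2dv\to0. \tag{9}$$

We begin with local existence. Let $\theta=m/p\le2$, and set $u=0$ where $f\le0$. On bounded sets of the norm in (i), both $u$ and $du/df$ are $O(e^{-c\langle v\rangle^\theta})$. Also $|v'|^\theta+|v_1'|^\theta\ge(|v|^2+|v_1|^2)^{\theta/2}$. The right side of (4) is therefore locally Lipschitz in that norm. Picard's theorem gives a unique solution, depending continuously on the data, for as long as the norm stays finite.

On compact intervals of existence $\nu u\le Cf_+$, so $f\ge f_0e^{-Ct}\ge0$. The collision integrals converge absolutely, and the usual symmetrization gives the conservation laws. If $u\le Ae^{-\varepsilon|v|^\theta}$ up to time $t$, the same inequality for the speeds bounds the gain term and yields, for any $\eta>0$,

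$$f(t,v)\le f_0(v)+C_{\eta,A,\varepsilon}\,t\,e^{-(1-\eta)\varepsilon|v|^\theta}. \tag{10}$$

The $H$-theorem of Ref. [2] takes the form

$$S(f(t_2))-S(f(t_1))\ge(p-1)\int_{t_1}^{t_2}D\,dt,\qquad D=\frac14\iint(u'u_1'-uu_1)\ln\frac{u'u_1'}{uu_1}\,d\mu_v\,dv. \tag{11}$$

If $f_0\ge c\langle v\rangle^{-m}$, then $g\le C\langle v\rangle^\theta$ on compact time intervals, and symmetrization gives (11) with equality. In general, add $\delta\langle v\rangle^{-m}$ to $f_0$ and let $\delta\to0$. Fatou's lemma applies to $D$, and $S$ is continuous because $mq>3$.

Next we bound the collision frequency from below. By Hölder's inequality,

$$\int_{|v|>R}f^q\le\Big(\int|v|^2f\Big)^q\Big(\int_{|v|>R}|v|^{2-2p}\Big)^{1-q},\qquad \int_Ef^q\le\Big(\int f\Big)^q|E|^{1-q},$$

where $|E|$ is the volume of $E$. Thus $S$ is bounded, and at least half of $S(f_0)$ always lies in a fixed ball. Small values of $f$ in this ball contribute little to $S$. Hence $f\ge c$ on a subset of the ball of volume at least $c$. Since also $u\le\min(1,Cf)$, there are time-independent constants $\nu_0,K_0>0$ such that

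$$\nu\ge\nu_0\langle v\rangle,\qquad\int u\ge c,\qquad [u]\le K_0,\qquad\text{where }[h]:=\int\langle w\rangle^2(h+h^2)\,dw. \tag{12}$$

We now show that energy cannot escape to infinity. We use a pointwise barrier, as Carleman, Arkeryd, and Gamba, Panferov and Villani did for the classical equation [8–10]. The Gaussian bounds of Ref. [10] rely on evolution equations for the moments. Those do not close here, because the left side of (4) contains $f$ and the right side $u$. The following estimate needs only the quantity $[h]$.

For every $K$ there are $N\ge6$ and $R$ such that, if $h\ge0$, $[h]\le K$ and $|v|\ge R$, then

$$I_h(v):=2\int_{|v'|\ge|v_1'|}\langle v'\rangle^{-N}h(v_1')\,d\mu_v\le\frac{\nu_0}{8}\langle v\rangle^{1-N}. \tag{13}$$

To prove it, use the second form of (3) with $w=v_1'$. The integral of $\langle v'\rangle^{-N}$ over a plane at distance $d$ from the origin is $2\pi\langle d\rangle^{2-N}/(N-2)$. If $|w|\le|v|^{7/8}$, both $d$ and $|v-w|$ equal $|v|(1+o(1))$ as $|v|\to\infty$. These $w$ contribute at most

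$$\Big(\frac{4\pi K}{N-2}+o(1)\Big)|v|^{1-N}.$$

For the other $w$, note that $|v'|\ge|v|/\sqrt2$, so the plane integral is $O(|v|^{2-N})$. Furthermore,

$$\int_{|w|>|v|^{7/8}}\frac{h(w)}{|v-w|}\,dw=O(|v|^{-5/4}).$$

This follows from Cauchy–Schwarz and the bound on $\int\langle w\rangle^2h^2$ where $|v-w|\le|v|^{-1/2}$, and from the bound on $\int\langle w\rangle^2h$ elsewhere. These $w$ therefore contribute $o(|v|^{1-N})$. All errors are uniform in $h$, so (13) follows on choosing first $N$ and then $R$ large.

Our barriers have the form

$$U=A\langle v\rangle^{-N}e^{-b(|v|^2)},$$

with $b\ge0$ concave and nondecreasing. Such a function is subadditive, so $b(|v'|^2)+b(|v_1'|^2)\ge b(|v|^2)$. Suppose that $u\le2U$ everywhere and that $h=ue^b$ satisfies $[h]\le K$. By symmetry we may apply the bound $u\le 2U$ to the faster of $v',v_1'$. This gives, for $|v|\ge R$,

$$Q^+(u,u)\le2Ae^{-b}I_h\le\tfrac14\nu_0\langle v\rangle U,\qquad\text{so}\qquad\partial_tf\le-\tfrac34\nu_0\langle v\rangle u\quad\text{wherever }u\ge U. \tag{14}$$

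We shall use the following continuation argument three times. Assume that:

- $u\le U$ at the starting time;
- on each compact time interval, the points where $u\ge U$ lie in a bounded set of velocities;
- $u/U$ decreases at those points as long as $u\le2U$ everywhere.

Then $u\le U$ at all later times. Indeed, $u/U$ is Lipschitz in $t$, uniformly on bounded sets of velocities. So $u\le U$ at one time gives $u\le2U$ for slightly longer, and during that interval $u/U$ cannot rise above $1$.

For the first application take $b=\varepsilon|v|^\theta$ and $K=9K_0+1$, with $N,R$ given by (13). Let $g(0,v)\ge2c_0\langle v\rangle^\theta$ with $c_0>0$. Choose $A>3\langle R\rangle^N$ so large that $u(0,v)\le A\langle v\rangle^{-N}e^{-c_0|v|^\theta}$. Then choose $\rho\ge R$ such that

$$\big[\,2A\langle w\rangle^{-N}\mathbf 1_{|w|>\rho}\big]\le1, \tag{15}$$

and put $\varepsilon=\min(c_0,\rho^{-\theta})$.

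With these choices $U>1\ge u$ for $|v|\le R$. Also $h\le3u$ for $|w|\le\rho$, so $u\le2U$ implies $[h]\le K$, and (14) applies. On a compact interval of existence, (10) holds with some exponent. It gives $g\ge\frac32c_0\langle v\rangle^\theta$, and hence $u<U$, for large $|v|$. The continuation argument now yields

$$u(t,v)\le Ae^{-\varepsilon|v|^\theta} \tag{16}$$

with constants independent of time. By (10) the solution is global. By (16), $\partial_tf\le C$ everywhere, and $f\le C\langle v\rangle^{-m}$ outside a fixed ball $|v|\le R_0$.

We turn to the consequences of a small entropy production. Since $D$ is Boltzmann's entropy production for $u$, we can use a theorem of Villani [11] (see also Ref. [12]). It states that if $\mathcal M_h$ is the ordinary Maxwellian with the mass, momentum and energy of $h\ge0$, then

$$\int h\ln\frac h{\mathcal M_h}\,dv\le C\int(1+|v-v_1|^2)(h'h_1'-hh_1)\ln\frac{h'h_1'}{hh_1}\,d\sigma\,dv\,dv_1. \tag{17}$$

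The constant is uniform when the mass of $h$ is bounded below and its mass, energy and supremum are bounded above.

Suppose that $D\le\delta^2$ with $0<\delta\le1/2$. To control the logarithm we add a small Gaussian, a device used in Ref. [13], and apply (17) to $h=u+\delta e^{-|v|^2}$. The modulus of the logarithm is at most $2\ln(2/\delta)+|v|^2+|v_1|^2$. With $W=(1+|v|^2+|v_1|^2)^2$, the right side of (17) is therefore at most

$$C\ln(2/\delta)\Big(\delta+\int W\,|u'u_1'-uu_1|\,d\sigma\,dv\,dv_1\Big).$$

By Cauchy–Schwarz and $(x-y)^2\le(x+y)(x-y)\ln(x/y)$, the last integral is at most

$$CD^{1/2}\Big(\int W^2|v-v_1|^{-1}uu_1\,dv\,dv_1\Big)^{1/2}\le C\delta,$$

where we used (16). The Csiszár–Kullback–Pinsker inequality then gives

$$\int|u-e^{-\tilde G}|\,dv\le C\delta^{1/3},\qquad \tilde G=\tilde\alpha+\tilde\beta|v-\tilde v|^2, \tag{18}$$

with $e^{-\tilde G}=\mathcal M_h$. By (12) and $h\le2$, the parameters $(\tilde\alpha,\tilde\beta,\tilde v)$ stay in a compact subset of $\mathbb R\times(0,\infty)\times\mathbb R^3$.

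There is also a constant $\alpha_0>0$ such that $\tilde\alpha\ge\alpha_0$ for all small $\delta$. Indeed, if $\tilde\alpha<\alpha_0$, then $\tilde G\le2\alpha_0$ on a ball of radius $(\alpha_0/\tilde\beta)^{1/2}$. For small $\delta$, (18) forces $g\le3\alpha_0$ on half of this ball. The mass of $f$ would then exceed $c\,\alpha_0^{3/2-p}$, which is impossible when $\alpha_0$ is small. Thus $\tilde M=\tilde G^{-p}$ is a $q$-Maxwellian.

We can now finish the proof of (i). Write $\mathcal M=e^{-\tilde G}$, and let $\tilde\nu\ge c$ be its collision frequency, so that $Q^+(\mathcal M,\mathcal M)=\tilde\nu\mathcal M$. The plane integrals of $u+\mathcal M$ are bounded by (16), and hence

$$|Q^+(u,u)-\tilde\nu\mathcal M|=|Q^+(u+\mathcal M,u-\mathcal M)|\le C\int\frac{|u-\mathcal M|(w)}{|v-w|}\,dw .$$

This tends to zero with $\delta$, uniformly in $v$, because $u-\mathcal M$ is bounded and small in $L^1$. Likewise $\nu-\tilde\nu\to0$ uniformly for $|v|\le R_0$. On that ball, therefore,

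$$\partial_tf=\tilde\nu(\mathcal M-u)+o(1).$$

Since $\mathcal M\le e^{-\alpha_0}$, there is $\delta_0>0$ such that $\partial_tf\le0$ whenever $D\le\delta_0^2$, $|v|\le R_0$ and $g\le\alpha_0/2$. By (11), the times at which $D>\delta_0^2$ have finite total length. During them $\partial_tf\le C$. So $f$ is bounded uniformly in time, and (i) is proved.

For (ii) we use the relative entropy density

$$\Phi(f|\tilde M)=p(\tilde M^q-f^q)+(p-1)\tilde G\,(f-\tilde M).$$

It is $\tilde M^q$ times a strictly convex function of $f/\tilde M$. This function has a double zero at $1$, equals $1$ at $0$, and grows linearly at infinity. Hence $\Phi$ lies between two constant multiples of $\tilde G(f-\tilde M)^2/(f+\tilde M)$. The conservation laws give, for every $q$-Maxwellian $\tilde M$,

$$\Delta=\int\Phi(f|M)\,dv=\int\Phi(f|\tilde M)\,dv-\int\Phi(M|\tilde M)\,dv\le\int\Phi(f|\tilde M)\,dv. \tag{19}$$

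The first inequality in (7) follows by Cauchy–Schwarz.

Let $t$ be large. By (11) there is a time $\tau\in[t/2,t]$ at which $D\le C/t$, and $\Delta(t)\le\Delta(\tau)$. At that time (18) holds with right side $Ct^{-1/6}$. Thus $|u-e^{-\tilde G}|\le t^{-1/12}$ outside a set $Z$ of volume $O(t^{-1/12})$. We split the last integral in (19) into three parts.

- The set $Z$ contributes $O(t^{-1/12})$, since $\Phi$ is bounded by (i).
- Outside $Z$, where $\tilde G\le L/24$, we have $|g-\tilde G|\le2t^{-1/24}$. This part also contributes $O(t^{-1/12})$.
- Outside $Z$, where $\tilde G>L/24$, we have $u\le2t^{-1/24}$. So $f\le C\min(L^{-p},\langle v\rangle^{-m})$, while $\Phi\le C\tilde G(\tilde M+f)$.

Altogether,

$$\Delta(t)\le Ct^{-1/12}+CL^{5/2-p}+CL^{-p+5p/m}.$$

Since $m\le2p$, this proves (7).

For the lower bound in (ii), (16) gives $\partial_tf\ge-C\langle v\rangle e^{-\varepsilon|v|^\theta}$. Under the stated hypothesis, for large $t$ we therefore have $f\ge f_0/2\ge2M$ wherever $|v|^\theta\ge2L/\varepsilon$. There $\Phi(f|M)\ge c|v|^{2-m}$. Integration gives $\Delta\ge cL^{(5-m)/\theta}=cL^{-p(1-5/m)}$.

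It remains to prove (iii), for which we take $m=2p$ and $\theta=2$. The main step is to raise the exponent in (16) to its equilibrium value:

$$u(t,v)\le C_\gamma\,e^{-\gamma|v|^2}\qquad\text{for all }t\ge0\text{ and every }\gamma<\beta. \tag{20}$$

Suppose that $u\le A_0e^{-\varepsilon|v|^2}$ for all $t$. Take $\varepsilon<\gamma_1<\gamma<\beta$ with $\gamma_1\le1.05\,\varepsilon$. We show that $\varepsilon$ can be replaced by $\gamma_1$. Finitely many repetitions then give (20).

First we use a moving barrier, defined for $t\ge T$ by

$$b=\min\Big(\gamma|v|^2,\ \frac{\varepsilon}{10}|v|^2+\frac34\ln\frac tT\Big).$$

Let $K=2+[e^{\gamma|v|^2-G}]$, with $N,R$ from (13). Choose $A$ so that $A\langle v\rangle^{-N}e^{-\varepsilon|v|^2/10}\ge A_0e^{-\varepsilon|v|^2}$ everywhere and $A\langle R\rangle^{-N}e^{-\gamma R^2}>1$. Choose $\rho$ by (15). None of these choices involves $T$.

By (ii), $u\to e^{-G}$ in $L^1$. So for $T$ large, the ball $|w|\le\rho$ contributes at most $K-1$ to $[ue^b]$ at all $t\ge T$, and (14) applies. At a point where $u\ge U$ we have

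$$A\langle v\rangle^{-N}e^{-\varepsilon|v|^2/10}(T/t)^{3/4}\le U\le A_0e^{-\varepsilon|v|^2}.$$

Hence $e^{0.8\,\varepsilon|v|^2}\le C(t/T)^{3/4}$, which confines such points to a bounded set. It also gives

$$u\ge c\,e^{-0.2\,\varepsilon|v|^2}(T/t)^{3/4}\ge c\,(T/t)^{15/16}\ge c\,T/t,$$

with $c$ independent of $T$. Since $g\ge c$ by (i), (14) yields

$$\partial_t\ln u=p^{-1}g^{p+1}\partial_tf\le-c\,T/t,\qquad\text{whereas}\qquad\partial_t\ln U\ge-\frac3{4t}.$$

For $T$ large, $u/U$ therefore decreases at these points. The continuation argument gives

$$u(t,v)\le C\big(e^{-\gamma|v|^2}+t^{-3/4}\big),\qquad t\ge T. \tag{21}$$

Now take a new, static barrier with $b=\gamma_1|v|^2$ and $A\ge1$, starting at $t=0$. In what follows, how large $|v|$ must be may depend on $N$ but not on $A$. If $u(t,v)\ge U(v)$ and $|v|$ is large, then $f\ge(2\beta|v|^2)^{-p}$. Since $f_0=o(|v|^{-2p})$, (10) forces

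$$\varepsilon|v|^2\le1.05\ln t .$$

This confines such points to a bounded set on compact time intervals. It also shows that $t\ge T$ when $|v|$ is large.

At such a point we split the gain term according to the slower of $v',v_1'$, which we call $w$. For the collisions with $|w|^2\le0.6|v|^2$, use

$$h(w)=u(w)\,e^{\gamma_1|w|^2}\,\mathbf 1_{|w|^2\le0.6|v|^2}.$$

On its support $\gamma_1|w|^2\le0.67\ln t$, so (21) gives $h\le Ce^{-(\gamma-\gamma_1)|w|^2}+Ct^{-0.08}$ there. Thus $[h]\le K$ for a constant $K$ independent of $N,A,t$ and $v$. Take $N$ from (13) for this $K$. As in (14), these collisions contribute at most $\frac14\nu_0\langle v\rangle U$ while $u\le 2U$.

In the remaining collisions $|v|^2+|v_1|^2\ge1.2|v|^2$. The bound $u\le A_0e^{-\varepsilon|v|^2}$ shows that they contribute at most $Ce^{-1.1\varepsilon|v|^2}$. This is below $\frac14\nu_0\langle v\rangle U$ for large $|v|$. Hence $\partial_tf<0$ at the point considered.

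Fix $R$ large enough for all these statements, and then $A$ so that $U>1$ for $|v|\le R$. Then $u(0,v)<U$ everywhere, and the continuation argument gives $u\le U$ for all time. This proves (20).

Inserting (20) into (10), with $\gamma$ close to $\beta$, gives the first limit in (9). The same estimate holds in that region at all times up to $t$. It follows that $\Phi(f|M)=(1+o(1))M^q$ there. Now

$$\int_{\beta|v|^2\ge\lambda}M^q\,dv\sim J(\lambda):=\frac{4\pi\,\lambda^{5/2-p}}{(2p-5)\beta^{3/2}}\qquad(\lambda\to\infty). \tag{22}$$

Letting $\eta\to0$ yields $\liminf\Delta(t)/J(L)\ge1$.

For the reverse inequality we return to the time $\tau$ and the function $\tilde G$ used in (ii). By (7) and (18), the coefficients of $\tilde G$ tend to those of $G$. So far we know that $g$ is close to $\tilde G$ for $\tilde G\le L/24$. We extend this up to the front by repeated collisions, in the spirit of the spreading arguments of Refs. [8,14]. Fix $0<\eta<1/2$ and define

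$$\ell_j=\min\big((5/4)^jL/24,\ (1-\eta)L\big),\qquad Z_j=\{v:\ \tilde G\le\ell_j,\ |g-\tilde G|>4^j\}.$$

Then $|Z_0|=O(t^{-1/12})$ and $\ell_{15}=(1-\eta)L$.

Suppose that $|Z_j|\to0$, and take $v\in Z_{j+1}\setminus Z_j$, so that $\ell_j<\tilde G(v)\le\ell_{j+1}$. Consider the collisions with

$$|v_1-\tilde v|\le1,\qquad|\sigma\cdot(v-\tilde v)|\le|v-\tilde v|/10 .$$

Their $\mu_v$-measure is at least $c\sqrt L$. For large $t$, the values of $\tilde G$ at $v_1,v',v_1'$ are all at most $0.6\,\ell_{j+1}\le\ell_j$.

Few of these collisions meet $Z_j$. Those with $v_1\in Z_j$ have measure at most $C\sqrt L\,|Z_j|$. For fixed $v_1'$, the condition on $v_1$ restricts $v'$ to an area at most $\pi$. So those with $v_1'\in Z_j$ have measure at most

$$\pi\int_{Z_j}\frac{dw}{|v-w|}\le C|Z_j|^{2/3},$$

and the same holds for $v'$. A set of collisions of measure at least $1$ therefore has $v_1,v',v_1'\notin Z_j$.

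Since $\tilde G$ is a collision invariant, these collisions satisfy

$$|g+g_1-g'-g_1'|\ge4^{j+1}-3\cdot4^j\ge1,\qquad g'+g_1'\le(1-\eta)L+C .$$

The integrand of $D$ is then at least $c\,t^{\eta-1}$. As $D\le C/t$, we obtain $|Z_{j+1}\setminus Z_j|\le Ct^{-\eta}$. By induction, $|Z_{15}|=O(t^{-1/12}+t^{-\eta})$.

We can now evaluate the last integral in (19).

- The sets $Z_{15}$ and $\{\tilde G\le L/24\}$ contribute a negative power of $t$.
- On the rest of $\{\tilde G\le(1-\eta)L\}$ we have $f/\tilde M=1+O(1/L)$. This part contributes $O(L^{1/2-p})$.
- On the shell $(1-\eta)L\le\tilde G\le(1+2\eta)L$, (i) gives $\Phi\le C\tilde M^q$. The shell contributes at most $C\eta J(L)$, with $C$ independent of $\eta$.
- Beyond the shell $f/\tilde M\to0$ uniformly. This part contributes at most $(1+o(1))J(L)$.

Hence $\limsup\Delta(t)/J(L)\le1+C\eta$. Letting $\eta\to0$ proves (8).

Comparing (8) with (22) shows that the region beyond the front accounts for the whole deficit to leading order. Therefore

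$$\int_{\beta|v|^2\le L}\Phi(f|M)\,dv=o(L^{5/2-p}).$$

On this ball $f/M$ is bounded, so $\Phi\ge cL^{1-p}|f/M-1|^2$. This gives the second limit in (9) and completes the proof.

The range $3/5<q<1$ cannot be enlarged by another choice of $F$. For $0<q\le3/5$ the Tsallis distributions have infinite energy. By Fatou's lemma, no solution of bounded energy can converge to one in $L^1$.

For $q>1$ they have compact support, and $\ln_{q^*}0$ is finite. Let $f$ be one of them, let $v$ lie outside its support, and let $F$ be finite and strictly increasing. The integrand of (2) can be negative only when $v_1$ is in the support, and these collisions have finite measure. If $v_1'$ is inside the support, the integrand has the same positive value for all distant $v'$ on the plane in (3). The collision integral is thus $+\infty$, and the Tsallis distribution is not a stationary solution.

To summarize, we have turned the nonextensive $H$-theorem into a convergence theorem on the whole range of $q\neq1$ where one is possible, with no smallness, smoothness or isotropy assumption. Mass and energy are retained in the limit, so the final temperature is fixed by the initial state. While the classical hard-sphere gas relaxes exponentially [15], the gas (4) relaxes only as a power of $\ln t$. Started from a light-tailed state, it shows at time $t$ a Tsallis distribution truncated at $\beta|v|^2=\ln t$, and the missing tail accounts for the entropy deficit to leading order.

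Our results concern the homogeneous gas with $F=\exp$. They do not cover the $q$-product collision terms used, for example, in Ref. [7], whose rates decay much more slowly at small $f$. We have also not treated the inhomogeneous equation.

---

[1] C. Tsallis, J. Stat. Phys. **52**, 479 (1988).

[2] J. A. S. Lima, R. Silva and A. R. Plastino, Phys. Rev. Lett. **86**, 2938 (2001); cond-mat/0101030.

[3] G. Kaniadakis, Physica A **296**, 405 (2001); cond-mat/0103467.

[4] P.-H. Chavanis, Physica A **332**, 89 (2004); cond-mat/0304073.

[5] A. Lavagno, Phys. Lett. A **301**, 13 (2002); cond-mat/0207353.

[6] S. Abe, Phys. Rev. E **79**, 041116 (2009); arXiv:0903.2441.

[7] T. S. Biró and E. Molnár, Phys. Rev. C **85**, 024905 (2012); arXiv:1109.2482.

[8] T. Carleman, Acta Math. **60**, 91 (1933); *Problèmes mathématiques dans la théorie cinétique des gaz* (Almqvist & Wiksell, Uppsala, 1957).

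[9] L. Arkeryd, J. Stat. Phys. **31**, 347 (1983).

[10] I. M. Gamba, V. Panferov and C. Villani, Arch. Ration. Mech. Anal. **194**, 253 (2009); math/0701081.

[11] C. Villani, Commun. Math. Phys. **234**, 455 (2003).

[12] L. Desvillettes, C. Mouhot and C. Villani, Kinet. Relat. Models **4**, 277 (2011); arXiv:1009.4006.

[13] E. A. Carlen, M. C. Carvalho and X. Lu, J. Stat. Phys. **135**, 681 (2009).

[14] A. Pulvirenti and B. Wennberg, Commun. Math. Phys. **183**, 145 (1997).

[15] C. Mouhot, Commun. Math. Phys. **261**, 629 (2006).
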